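\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Rc}{Rc}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}

\begin{document}

\title[Sub-Riemannian limits of the cross curvature flow]{Sub-Riemannian Limits of the Cross Curvature Flow on Three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the behavior of the positive cross curvature flow starting from any complete locally homogeneous $3$-manifold, unimodular or not. A sub-Riemannian limit forms exactly when, at some time, two principal sectional curvatures are positive and the third is negative. We find the optimal rate of convergence and show that each homogeneous contact sub-Riemannian geometry is the limit of one and only one homogeneous solution. We also construct solutions, in general not locally homogeneous, that converge to any given Sasakian sub-Riemannian structure on a closed $3$-manifold.
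\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sub-Riemannian limits of a geometric flow}
Chow and Hamilton \cite{CH} introduced the cross curvature flow in order to deform negatively curved metrics on closed $3$-manifolds into hyperbolic ones. On a locally homogeneous manifold it is an ODE, and it can be run in either direction whatever the sign of the curvature. The negative flow was studied in this setting by Cao, Ni and Saloff-Coste \cite{CNS} and by Glickenstein \cite{Gl}. Wears \cite{We} classified the algebraic solitons on unimodular groups.

For the positive flow, Cao and Saloff-Coste \cite[Theorem 1.1]{CS} found a dichotomy. A generic solution either evolves by scaling, or stops at a finite time and converges, after rescaling, to a sub-Riemannian space with Heisenberg tangent cones. The case of $\mathrm{SL}(2,\R)$ was completed by Cao, Guckenheimer and Saloff-Coste \cite{CGS}. These papers treat the nine geometries that have closed quotients. They do not cover the non-unimodular groups, give a rate of convergence, or decide whether the limit determines the flow. We settle these three points and then construct sub-Riemannian limits without homogeneity.

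For $p,s,w\ge0$, let $G(p,s,w)$ be the simply connected Lie group with a left-invariant orthonormal frame $e_0,e_1,e_2$ such that $[e_1,e_2]=0$ and $\ad e_0$ acts on the span of $e_1,e_2$ by
\begin{equation}\label{D}
D=\begin{pmatrix}p+s&-w\\ w&p-s\end{pmatrix}.
\end{equation}
This group is unimodular only when $p=0$. The other terms used below are explained in Sections \ref{s-flow}--\ref{s-sr}.

\begin{theorem}\label{th-main}
Let $(M,g_0)$ be any complete locally homogeneous $3$-manifold. Let $g(t)$, $t\in[0,T)$, be the maximal solution of {\em (+XCF)} starting at $g_0$, with distance function $d(t)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $T<\infty$, and $(T-t)^{3/14}g(t)^{-1}$ converges to a contact sub-Riemannian structure $Q$ as $t\to T$.
\item[(b)] For some $t_n\in[0,T)$ and $r_n>0$, the distances $r_nd(t_n)$ converge uniformly on compact sets to a distance that is not Riemannian.
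\item[(c)] At some time, two principal sectional curvatures are positive and the third is negative.
\item[(d)] The universal cover of $(M,g_0)$ is none of the following:
\begin{itemize}
\item $\mathbb S^2\times\R$;
\item $G(p,s,w)$ with $w=0$ or $s\le p$;
\item $\mathrm{SU}(2)$ with Milnor coefficients $A_0=B_0\ge C_0$;
\item $\widetilde{\mathrm{SL}(2,\R)}$ with a metric on the exceptional hypersurface $S_0$ of \cite{CGS}, which is one flow line up to scaling and isometry.
\end{itemize}
\end{enumerate}
\end{theorem}

A solution satisfying (a) is said to be of \emph{Heisenberg type}. The behavior of all other solutions is described in Sections \ref{s-solv} and \ref{s-simple}.

\begin{remark}
The dichotomy of \cite{CS} does not extend to all complete locally homogeneous manifolds. On every non-unimodular group with $\det D>0$ and $D$ not scalar, the conditions $w>0$, $0<s<p$ define a nonempty open set of metrics. The corresponding solutions exist for all time, do not evolve by scaling, and have a smooth negatively curved limit. See Theorem \ref{th-solv}.
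\end{remark}

\begin{theorem}\label{th-rate}
Let $g(t)$ be of Heisenberg type and let $d_T$ be the distance of its limit $Q$. For $t$ close to $T$,
$$(T-t)^{3/14}g(t)^{-1}=\Phi\big((T-t)^{2/7}\big),$$
where $\Phi$ is real-analytic near $0$, and
\begin{equation}\label{rate}
\big|(T-t)^{-3/14}d(t)^2-d_T^2\big|\le C\,(T-t)^{2/7}(1+d_T^2)\quad\text{on all of }M\times M .
\end{equation}
No rescaling does better: for each nonempty open set $U$ there is $c>0$ such that, for $t$ close to $T$,
$$\inf_{r>0}\ \sup_{U\times U}|r^2d(t)^2-d_T^2|\ge c\,(T-t)^{2/7}.$$
If $M$ is compact, the Gromov-Hausdorff distance satisfies
$$c\,(T-t)^{1/7}\le\inf_{r>0}d_{GH}\big((M,rd(t)),(M,d_T)\big)\le C\,(T-t)^{1/7}.$$
\end{theorem}

The singularity loses no information, and every homogeneous contact geometry occurs.

\begin{theorem}\label{th-conv}
Let $(M,Q)$ be a contact sub-Riemannian $3$-manifold whose universal cover is homogeneous. There is exactly one maximal complete locally homogeneous solution $g(t)$, $t\in(-T',0)$, of {\em (+XCF)} on $M$ such that $|t|^{3/14}g(t)^{-1}\to Q$ as $t\to0$. For each $t$, the isometries of $g(t)$ are exactly the diffeomorphisms that preserve $Q$.
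\end{theorem}

For $\mathrm{SL}(2,\R)$, the existence part is essentially \cite[Remark 3.1]{CGS}. The homogeneous contact geometries are listed in \cite{AB}. Our last result does not assume homogeneity.

\begin{theorem}\label{th-sas}
Let $Q$ be a smooth coorientable contact sub-Riemannian structure on a closed $3$-manifold $M$, and assume that its Reeb flow preserves $Q$. Then {\em (+XCF)} has a smooth solution $g(t)$ on $M$, defined for small $t<0$, such that, as $t\to0$, $|t|^{3/14}g(t)^{-1}\to Q$ in $C^\infty$ and $|t|^{-3/28}d(t)$ converges uniformly to the distance of $Q$.
\end{theorem}

These structures are called Sasakian. To obtain one, take \emph{any} metric on a closed oriented surface and lift it horizontally to a circle bundle, using a connection whose curvature is a nonzero constant multiple of the area form.

\subsection{The cross curvature flow}\label{s-flow}
Regard the Einstein tensor $E=\Rc-\frac12R$ as an endomorphism. Its eigenvalues are $-k_1,-k_2,-k_3$, where the $k_i$ are the principal sectional curvatures. The cross curvature tensor is $h=g(\adj(E)\,\cdot,\cdot)$, where $\adj$ is the adjugate. Its eigenvalues are the products $k_jk_l$. The positive cross curvature flow (+XCF) is $\partial_tg=2h$. For the cometric $Q=g^{-1}$, it reads
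\begin{equation}\label{xcf}
\partial_tQ=-2\adj(E)\,Q .
\end{equation}

\subsection{Locally homogeneous $3$-manifolds}\label{s-hom}
All manifolds are connected. The universal cover $\widetilde M$ of a complete locally homogeneous manifold is homogeneous \cite{Si}. In dimension $3$, it is either $\mathbb S^2\times\R$ or a Lie group $G$ with a left-invariant metric \cite[Theorem 2.4]{MP}. By \cite{Mi}, either $G$ is $\mathrm{SU}(2)$ or $\widetilde{\mathrm{SL}(2,\R)}$, or its Lie algebra $\fg$ has a two-dimensional abelian ideal. In the last case, a suitable choice of frame identifies $\widetilde M$ with some $G(p,s,w)$.

By a complete locally homogeneous solution we mean one whose lift is invariant under a transitive group that does not depend on $t$. For each transitive group, the flow is an ODE on the invariant metrics. The solution for a larger group also solves the ODE for a smaller one. By uniqueness, the solution does not depend on the group used, and the isometry group of its lift does not depend on $t$. In particular, the solution descends to $M$.

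\subsection{Sub-Riemannian geometry}\label{s-sr}
A \emph{cometric} is a non-negative symmetric form $Q$ on the cotangent bundle. It induces an inner product on its range. Minimizing the length of curves tangent to this range gives a distance $d_Q$, which may be infinite. We call $Q$ a \emph{contact sub-Riemannian structure} if its range is a contact plane field. Then $d_Q$ induces the topology of $M$, has Hausdorff dimension $4$, and has the Heisenberg group as tangent cone at each point \cite{Mo}. Locally, the plane field is the kernel of a form $\theta$, unique up to sign, such that $|d\theta(X_1,X_2)|=1$ for orthonormal horizontal $X_1,X_2$. The Reeb field $\xi$ is defined by $\theta(\xi)=1$, $d\theta(\xi,\cdot)=0$. A left-invariant cometric of rank two is contact exactly when its range is not a subalgebra.

The next lemma is standard; see \cite{ALN} for much more general statements.

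\begin{lemma}\label{lem-dist}
Assume that $M$ is closed, or that all the cometrics below lift to left-invariant ones on a group $G=\widetilde M$.
\begin{enumerate}
\item If $Q_n\to Q$ uniformly, then $d_Q\le\liminf d_{Q_n}$.
\item Let $\Phi(z)=Q+zQ_1+O(z^2)$, with $Q$ contact and $Q_1(\theta,\theta)>0$. For small $z>0$, $\Phi(z)$ is positive definite, and $d_{\Phi(z)}\to d_Q$ uniformly on compact sets as $z\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work on $M$ or $G$ with a background metric, left-invariant in the second case. A curve of $Q_n$-length $\ell_n$ can be parametrized on $[0,1]$ so that $\gamma_n'=Q_n^{1/2}u_n$ with $|u_n|=\ell_n$. If the $\ell_n$ are bounded and the initial point is fixed, then along a subsequence $\gamma_n$ converges uniformly and $u_n$ weakly. The limits satisfy $\gamma'=Q^{1/2}u$, which gives (1).

For (2), use a frame $X_1,X_2,\xi$. The horizontal, mixed and vertical blocks of $\Phi(z)$ are $I+O(z)$, $O(z)$ and $zQ_1(\theta,\theta)+O(z^2)$. Hence $\Phi(z)$ is positive definite and the horizontal block of its inverse is $I+O(z)$. So $d_{\Phi(z)}\le(1+Cz)d_Q$. This gives equicontinuity and, with (1), pointwise convergence.
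\end{proof}

\section{The cross curvature flow near a sub-Riemannian metric}\label{s-reg}
Let $\fg$ be any three-dimensional Lie algebra, with a fixed volume form. We show that, after rescaling and a change of time, the flow extends analytically across the boundary of the cone of positive definite cometrics, and is transverse to it at contact points. Rescalings and time changes are also used in \cite{CGS,GP}, for diagonal metrics on unimodular groups.

For $Q\in\mathrm{Sym}^2\fg$, put $\Delta=\det Q$, so that $g=\Delta^{-1}\adj Q$.

\begin{lemma}\label{lem-poly}
The quantities $\widehat E=\Delta E$ and $\omega=-2\Delta R$ are polynomials in $Q$. Suppose that $Q=X_1\otimes X_1+X_2\otimes X_2$ has rank two, and let $\vartheta=\mathrm{vol}(X_1,X_2,\cdot)$. Then $\omega=\vartheta([X_1,X_2])^2$, $\widehat E=-\omega/4$ on $\ker\vartheta$, and the third eigenvalue of $\widehat E$ is $3\omega/4$.
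\end{lemma}

\begin{proof}
Let $Q=\sum e_i\otimes e_i$ be positive definite, let $\mathcal B$ be the Killing form, and put $Z=Q(\tr\ad)$. The polarized form of \cite[7.38]{Be} says that, for $X\in\fg$ and $\alpha\in\fg^*$,
\begin{align*}
\alpha(\Rc X)={}&-\tfrac12\sum_i g([X,e_i],[Q\alpha,e_i])+\tfrac14\sum_{i,j}g([e_i,e_j],X)\,\alpha([e_i,e_j])\\
&-\tfrac12g([Z,Q\alpha],X)-\tfrac12\alpha([Z,X])-\tfrac12\mathcal B(X,Q\alpha).
\end{align*}
The sums are contractions with $Q$, and $g$ occurs at most once in each term. So $\Delta\Rc$ is a polynomial.

At the given $Q$ of rank two, $\Delta g$ becomes $\vartheta\otimes\vartheta$ and the last two terms disappear. Put $\nu=\vartheta([X_1,X_2])$. For $X\in\ker\vartheta$, only the first term remains, and it equals $-\frac12\nu^2\alpha(X)$. The traces of the first three terms are $-\nu^2$, $\nu^2/2$ and $0$. Thus $\Delta R=-\nu^2/2$, $\Delta\Rc=-\nu^2/2$ on $\ker\vartheta$, and the third eigenvalue of $\Delta\Rc$ is $\nu^2/2$. The lemma follows.
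\end{proof}

Since $\omega>0$ at contact cometrics, we obtain the following.

\begin{corollary}\label{cor-sign}
If a multiple of $g^{-1}$ is close enough to a given contact cometric, then $g$ has two positive principal sectional curvatures and a negative one.
\end{corollary}

\begin{proposition}\label{prop-reg}
Let $Q_*\in\mathrm{Sym}^2\fg$ be a contact cometric.
\begin{enumerate}
\item There is an analytic curve $\Phi$, with $\Phi(0)=Q_*$ and $\Phi'(0)(\theta,\theta)>0$, such that $g(t)^{-1}=|t|^{-3/14}\Phi(|t|^{2/7})$ solves {\em (+XCF)} for small $t<0$.
\item If a multiple of $g_0^{-1}$ is close enough to $Q_*$, then the solution starting at $g_0$ is of Heisenberg type.
\item The solution in {\em (1)} is the only left-invariant one for which $|t|^{3/14}g(t)^{-1}\to Q_*$ as $t\uparrow0$.
\end{enumerate}
\end{proposition}

\begin{proof}
At a cometric $Q$ of rank two, Lemma \ref{lem-poly} gives
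$$\adj(\widehat E)Q=-\tfrac3{16}\omega^2Q,\qquad \tr\adj\widehat E=-\tfrac5{16}\omega^2 .$$
These cometrics form an open subset of $\{\Delta=0\}$ on which $d\Delta\ne0$. Near them we can therefore write
\begin{equation}\label{V}
-2\adj(\widehat E)Q=\tfrac38\omega^2Q+\Delta V(Q),
\end{equation}
where $V$ is an analytic, homogeneous vector field. Equation (\ref{xcf}) becomes
\begin{equation}\label{xcfV}
\partial_tQ=\Delta^{-2}\big(\tfrac38\omega^2Q+\Delta V(Q)\big),
\end{equation}
whose right side is homogeneous of degree $3$. Apply $d\Delta$ to (\ref{V}) and divide by $\Delta$. This gives
$$m:=-d\Delta(V)=2\tr\adj\widehat E+\tfrac98\omega^2 .$$
Hence $m=\omega^2/2$ on $\{\Delta=0\}$, and $V$ is transverse to this hypersurface at $Q_*$.

A neighborhood $\mathcal U$ of $Q_*$ is thus foliated by integral curves $Y(x)$ of $V$, parametrized by $x=\Delta(Y)$, with $Y(0)$ contact. They are positive definite for $x>0$. Along such a curve, $\rho Y(x)$ solves (\ref{xcfV}) provided that
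$$\frac{dx}{dt}=-\frac{m\rho^2}{x},\qquad \frac{d\ln\rho}{dx}=-\frac{3\omega^2}{8mx},$$
with $m$ and $\omega$ evaluated at $Y(x)$. The last expression is $-3/(4x)$ plus an analytic function. Integrating, we find
$$\rho=c\,x^{-3/4}a(x),\qquad T-t=\frac{4}{7c^2\omega(Y(0))^2}\,x^{7/2}b(x),$$
where $c>0$ and $T$ are arbitrary, and $a,b$ are analytic with $a(0)=b(0)=1$.

It follows that $z=(T-t)^{2/7}$ is an analytic function of $x$ with positive derivative at $0$. Also, $(T-t)^{3/14}\rho$ is a positive analytic function of $z$, whose value at $0$ is $c^{4/7}$ times a constant independent of $c$. Exactly one $c$ makes this value $1$. Taking $Y(0)=Q_*$ and $T=0$ proves (1), since $\det\Phi$ has a simple zero at $0$ and is positive for $z>0$.

Every positive multiple of a point of $\mathcal U\cap\{\Delta>0\}$ lies on one of the solutions just found. This proves (2). In particular, a solution as in (3) is one of them, with $T=0$ and with $Y(0)$ a multiple of $Q_*$. Multiples of integral curves of $V$ are integral curves, so we may take $Y(0)=Q_*$. The limit then determines $c$.
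\end{proof}

\begin{proof}[Proof of Theorem \ref{th-conv}]
Lift $Q$ to $\widetilde M$, and let $I$ be the transitive group of diffeomorphisms preserving $Q$. It preserves $\pm\theta$ and the Riemannian cometrics $Q+c\,\xi\otimes\xi$, $c>0$. For a suitable $c$, this cometric and a multiple of $\theta$ form a homogeneous contact metric structure. Perrone \cite{Pe} proved that a simply connected homogeneous contact metric $3$-manifold is a Lie group on which the metric and the contact form are left-invariant. So $\widetilde M=G$ and $Q$ is left-invariant. Let $g(t)$ be the solution of Proposition \ref{prop-reg}(1), extended backward to a maximal interval.

The $I$-invariant symmetric tensors correspond to the subspace $\Sigma\subset\mathrm{Sym}^2\fg$ fixed by the isotropy group of the identity. The flow is tangent to $\Sigma$ at its positive definite points, hence so is $V$, by (\ref{xcfV}). These points are open in $\Sigma$ and accumulate at $Q$, because $\xi\otimes\xi\in\Sigma$. By analyticity, $V$ is tangent to $\Sigma$ near $Q$. Thus $g(t)$ is $I$-invariant, and it descends to $M$.

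Let $\tilde g(t)$ be any complete locally homogeneous solution with limit $Q$. The isometry group of its lift does not depend on $t$, so it is contained in $I$. The lift is not $\mathbb S^2\times\R$, on which $h=0$. It is therefore left-invariant for some simply transitive group $G'\subset I$. So is $g(t)$, and Proposition \ref{prop-reg}(3), applied to $G'$, gives $\tilde g=g$. We have also shown that the isometry group of the lift of $g(t)$ is $I$. The last assertion follows by lifting diffeomorphisms of $M$.
\end{proof}

\section{The cross curvature flow on $\R\ltimes\R^2$}\label{s-solv}
This section treats all solvable groups together. Put $\delta=s^2-w^2$ and $\delta_+=\max(\delta,0)$. The eigenvalues of $D$ are $p\pm\sqrt\delta$.

\begin{theorem}\label{th-solv}
Let $g(t)$, $t\in[0,T)$, be the maximal solution of {\em (+XCF)} starting at $G(p,s,w)$.
\begin{enumerate}
\item If $w=0$ or $s=0$, then $T=\infty$ and $g(t)$ is isometric to $(1+4(p^2-s^2)^2t)^{1/2}g_0$.
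\item If $w>0$ and $s=p>0$, then $T=1/(16p^2w^2)$ and $g(t)$ is isometric to $(1-t/T)^{1/2}g_0$.
\item If $w>0$ and $0<s<p$, then $T=\infty$, and $g(t)/(2(p^2-\delta_+)\sqrt t)$ converges in the pointed Cheeger-Gromov sense to $G(p,\sqrt{\delta_+},0)$. This limit is negatively curved, and it is hyperbolic exactly when $s\le w$.
\item If $w>0$ and $s>p$, then $g(t)$ is of Heisenberg type.
\end{enumerate}
In cases {\em (1)--(3)}, at most one principal sectional curvature is positive at any time.
\end{theorem}

We first compute the curvature. Let $\fn$ be the span of $e_1,e_2$. Write $D=p+S+N$, with $S$ symmetric and traceless and $N$ skew. Then $S^2=s^2$, $N^2=-w^2$ and $SN=-NS$. For $X,Y\in\fn$,
\begin{gather*}
\nabla_{e_0}e_0=0,\qquad \nabla_{e_0}X=NX,\\
\nabla_Xe_0=-(p+S)X,\qquad \nabla_XY=\langle(p+S)X,Y\rangle e_0 .
\end{gather*}
It follows that $R(X,Y)e_0=0$, that $K(\fn)=s^2-p^2$, and that $R(X,e_0)e_0=-WX$, where
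$$W=p^2+s^2+2pS+2SN .$$
The eigenvalues of $W$ are
$$\kappa_\pm=p^2+s^2\pm2s\sqrt{p^2+w^2}.$$
So the principal sectional curvatures are $s^2-p^2$, $-\kappa_+$ and $-\kappa_-$.

Since $h(e_0,\fn)=0$, the solution has the form
$$g(t)=L(t)^2\,e^0\otimes e^0+\gamma(t),$$
where $\gamma(t)$ is an inner product on $\fn$ and $L(0)=1$. From now on, $S$, $N$, $W$ and $\kappa_\pm$ refer to the decomposition of the fixed map $D$ with respect to $\gamma(t)$. Define $u(t)$ by $S^2=u$, so that $u(0)=s^2$. As $(D-p)^2=\delta$, we have $N^2=-(u-\delta)$ and $u\ge\delta_+$. Thus
\begin{equation}\label{iso}
L^{-2}g(t)\ \text{ is isometric to }\ G\big(p,\sqrt u,\sqrt{u-\delta}\big).
\end{equation}
Let a prime denote $d/d\tau$, where $d\tau=L^{-4}dt$ and $\tau(0)=0$.

\begin{lemma}\label{lem-cubic}
Along the flow,
\begin{gather}
(\ln L)'=\det W=(u-p^2)^2-4u(u-\delta),\qquad \gamma'=2(p^2-u)\gamma W,\label{Lg}\\
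u'=8u(u-\delta)(u-p^2).\label{cubic}
\end{gather}
\end{lemma}

\begin{proof}
The eigenvalues of $h$ are $L^{-4}\kappa_+\kappa_-$ along $e_0$ and $L^{-4}(p^2-u)\kappa_\pm$ on $\fn$. This gives (\ref{Lg}). Put $D_0=S+N$ and let $D_0^*=S-N$ be its $\gamma$-adjoint. Then
$$\tr(D_0D_0^*)=4u-2\delta,\qquad (D_0^*)'=2(p^2-u)[D_0^*,W].$$
Since $[D_0,D_0^*]=-4SN$ and $\tr(SNW)=4u(u-\delta)$, we get
$$4u'=2(p^2-u)\tr\big([D_0,D_0^*]W\big)=32u(u-\delta)(u-p^2).\qedhere$$
\end{proof}

By (\ref{Lg}), the metric does not degenerate on a bounded $\tau$-interval on which $u$ is bounded. So the maximal solution of the flow corresponds to the maximal solution of (\ref{cubic}).

\begin{proof}[Proof of Theorem \ref{th-solv}]
In cases (1) and (2), $u$ is constant. The conclusions follow from (\ref{iso}) and $dL^4/dt=4\det W$.

In case (3), $\delta_+<u(0)<p^2$. So $u$ decreases to $\delta_+$ as $\tau\to\infty$, and $\det W\to(p^2-\delta_+)^2>0$. Hence $T=\infty$ and $L^4\sim4(p^2-\delta_+)^2t$. In coordinates $(r,x)\in\R\times\R^2$, the metric of $G(p,s,w)$ is $dr^2+|e^{-rD}dx|^2$. It depends smoothly on $D$, and does not depend on $w$ when $s=0$. Thus (\ref{iso}) gives the convergence. The principal curvatures of the limit are $\delta_+-p^2$ and $-(p\pm\sqrt{\delta_+})^2$.

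In cases (1)--(3), either $u\equiv\delta$, and then $\kappa_\pm=(p\pm\sqrt u)^2\ge0$, or $u\le p^2$ at all times, and then $K(\fn)\le0$. Since $\kappa_+\ge0$ always, the last assertion follows.

In case (4), $u(0)>\max(p^2,\delta)$. So $u$ increases to $\infty$ at some finite time $\tau_*$, and (\ref{cubic}) shows that $\int_0^{\tau_*}u\,d\tau<\infty$. Write $L^2g^{-1}=e_0\otimes e_0+\Gamma$, with $\Gamma=L^2\gamma^{-1}$. By (\ref{Lg}),
$$\Gamma'=J\Gamma,\qquad J=2(u-p^2)W+2\det W .$$
As $\kappa_+=3u+O(1)$ and $\kappa_-=-u+O(1)$, the $\gamma$-symmetric map $J$ has eigenvalues $O(u)$ and $-8u^2+O(u)$. Hence $\Gamma'\le Cu\Gamma$ as quadratic forms. So $\Gamma\exp(-C\int_0^\tau u)$ is non-increasing, and $\Gamma$ has a limit $\Gamma_*\ge0$.

Moreover, $(\ln u)'=8u^2+O(u)$, so $(\ln(u\det\Gamma))'=O(u)$. Thus $u\det\Gamma$ has a positive limit, and $\Gamma_*=X\otimes X$ for some $X\in\fn$. We pass to the limit in
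$$\tr\big(D_0\Gamma D_0^{\mathsf T}\adj\Gamma\big)=\tr(D_0D_0^*)\det\Gamma=(4u-2\delta)\det\Gamma$$
and obtain $\det(X,D_0X)^2>0$. So $X$ and $[e_0,X]$ are independent, and the limit $e_0\otimes e_0+X\otimes X$ of $L^2g^{-1}$ is contact. Proposition \ref{prop-reg}(2) finishes the proof.
\end{proof}

\begin{remark}
Negative sectional curvature on $G(p,s,w)$ means that $u<p^2$ and $\det W>0$. This is preserved, because $u$ is then non-increasing and $\det W$ is a decreasing function of $u$ on $[\delta_+,p^2]$. Such a solution exists for all time, but its limit is hyperbolic only if the eigenvalues of $D$ have the same real part. Equation (\ref{cubic}) also describes the negative flow: if $u$ is not constant, it tends to $\max(p^2,\delta)$ as $\tau\to-\infty$.
\end{remark}

\section{The cross curvature flow on $\mathrm{SU}(2)$ and $\mathrm{SL}(2,\R)$}\label{s-simple}
For these two groups we rely on \cite{CS,CGS}. In a Milnor frame, the solution is $g=Af^1\otimes f^1+Bf^2\otimes f^2+Cf^3\otimes f^3$.

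On $\mathrm{SU}(2)$, take $[f_i,f_j]=2f_k$ cyclically and $A_0\ge B_0\ge C_0$. The following is proved in \cite[Section 3]{CS}. If $A_0>B_0$, then $T<\infty$ and, for some constants $\eta_i>0$,
\begin{equation}\label{asy}
A\sim\eta_1(T-t)^{-1/14},\quad B\sim\eta_2(T-t)^{3/14},\quad C\sim\eta_3(T-t)^{3/14}.
\end{equation}
If $A_0=B_0$, then $T=\infty$ and $A=B\ge C$ at all times. In this second case, either the metric is round, or $C\to C_\infty\in(0,\infty)$ and $A\sim(24C_\infty t)^{1/3}$. The principal curvatures are then $C/A^2$, $C/A^2$ and $(4A-3C)/A^2$, all positive.

On $\widetilde{\mathrm{SL}(2,\R)}$, take $[f_2,f_3]=-2f_1$, $[f_3,f_1]=2f_2$, $[f_1,f_2]=2f_3$ and $B_0\ge C_0$. By \cite[Section 6]{CS}, $T<\infty$, and either (\ref{asy}) holds, possibly with $A$ and $B$ exchanged, or
\begin{equation}\label{S0}
\tfrac13\big(2\sqrt{B^2-BC+C^2}-B-C\big)\le A<B-C\quad\text{for all }t\in[0,T).
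\end{equation}
In the latter case $A\to0$, while $B$ and $C$ have a common positive limit. By \cite[Theorem 3.3 and Section 3.3]{CGS}, the initial data for which (\ref{S0}) holds form a hypersurface $S_0$, the cone over a single orbit. Under (\ref{S0}), two principal curvatures are non-positive:
\begin{align*}
ABC\,K(f_2\wedge f_3)&=(B-C)^2-2A(B+C)-3A^2\le0,\\
ABC\,K(f_3\wedge f_1)&=A^2-(B-C)(2A+3B+C)<0 .
\end{align*}

On both groups, (\ref{asy}) and its variant imply that the solution is of Heisenberg type, since any two of the $f_i$ span a contact plane.

\begin{proof}[Proof of Theorem \ref{th-main}]
On $\mathbb S^2\times\R$ the solution is constant and all four statements fail. So let $\widetilde M=G$ be a Lie group. Theorem \ref{th-solv} and the facts above show that (d) implies (a), and that (c) fails for every metric listed in (d). Thus (c) implies (d). By Proposition \ref{prop-reg} and Lemma \ref{lem-dist}(2), (a) implies (b).

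It remains to show that (b) implies (c). Let $d$ be the limit distance, which is continuous. Let $\pi:G\to M$ be the covering map, and put $Q_n=r_n^{-2}g(t_n)^{-1}\in\mathrm{Sym}^2\fg$.

Suppose that $Q_n$ is unbounded. Along a subsequence, there are vectors $X_n\to X\ne0$ whose $Q_n$-lengths tend to $0$. Then $d(\pi(e),\pi(\exp aX))=0$ for all $a$, which is impossible.

We may therefore assume that $Q_n\to Q$. The form $Q$ is not positive definite, since $d$ is not Riemannian. By Lemma \ref{lem-dist}(1), $d_Q\le d<\infty$ on $M$. If the range of $Q$ were a subalgebra, the points at finite $d_Q$-distance from $\pi(e)$ would lie in the image of a subgroup of dimension at most $2$, a set of measure zero. So the range is not a subalgebra, and $Q$ is contact. Corollary \ref{cor-sign} gives (c).
\end{proof}

\section{The rate of convergence}\label{s-rate}
We prove Theorem \ref{th-rate}. Its first statement follows from Proposition \ref{prop-reg}. Put $z=(T-t)^{2/7}$ and $g_z=\Phi(z)^{-1}$, and let $d_z$ be the distance of $\Phi(z)$. Thus $d_z=(T-t)^{-3/28}d(t)$ and $d_0=d_T$. Fix a norm on $\fg$ and a small $z_0>0$.

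For the Heisenberg group, (\ref{rate}) corresponds under dilation to a comparison of Riemannian and sub-Riemannian distances at large scale. Such comparisons are proved in \cite{LNS} and, for nilpotent groups of step two, in \cite{LNNR}. Our proof uses a uniform version of a familiar fact from contact geometry \cite{ABB}: geodesics with large vertical momentum soon stop minimizing.

\begin{lemma}\label{lem-mom}
There is a constant $C$ with the following property. Let $0<z\le z_0$, and let $\gamma:[0,1]\to G$ be a minimizing geodesic of $g_z$ of length $\ell$. Put $u=\gamma^{-1}\dot\gamma$ and $\mu=g_z(u,\cdot)$. Then $|\mu|\le C(1+\ell)$.
\end{lemma}

\begin{proof}
For a variation $\gamma\exp(\epsilon\eta)$, put $v=\dot\eta+[u,\eta]$. The velocity $u$ is replaced by $u+\epsilon v-\frac12\epsilon^2[\eta,v]+O(\epsilon^3)$. The first and second variations of the energy therefore give $\dot\mu=\mu([u,\cdot])$ and
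\begin{equation}\label{index}
\int \big(g_z(v,v)-\mu([\eta,v])\big)\ge0
\end{equation}
whenever $\eta$ vanishes at both endpoints.

Write $\Phi(0)=X_1\otimes X_1+X_2\otimes X_2$. Let $\mu_*$ be a unit covector that annihilates $X_1,X_2$. Put $b=|\mu_*([X_1,X_2])|>0$, and fix $a>4\pi/b$.

Suppose that the lemma fails along a sequence, so that $\Lambda_n=\max|\mu_n|$ satisfies $\Lambda_n/(1+\ell_n)\to\infty$. Slow down $\gamma_n$ by the factor $\Lambda_n$, and restrict it to an interval of length $a$ on which $\max|\mu_n|=1$. Call this interval $[0,a]$. Now $\Phi(z_n)(\mu_n,\mu_n)=\ell_n^2/\Lambda_n^2\to0$. Hence $u_n\to0$ and $\dot\mu_n\to0$ uniformly. Along a subsequence, $z_n$ converges and $\mu_n$ tends to a constant unit covector in the kernel of $\Phi(\lim z_n)$. So $z_n\to0$ and, after changing the sign of $\mu_*$ if necessary, $\mu_n\to\mu_*$. We order $X_1,X_2$ so that $\mu_*([X_1,X_2])=b$.

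Choose covectors $X^i$ with $X^i(X_j)=\delta^i_j$. For $(c_1,c_2)\in\mathbb C^2$ and $r\in[0,a]$, set
$$f=f_1+if_2=c_1e^{2\pi ir/a}+c_2e^{4\pi ir/a},\qquad v=\Phi(z_n)(f_1X^1+f_2X^2).$$
Let $\eta$ solve $\dot\eta+[u_n,\eta]=v$ with $\eta(0)=0$. The left side of (\ref{index}) is then a quadratic form on $\mathbb C^2=\R^4$. With $F(r)=\int_0^rf$, it converges as $n\to\infty$ to
$$\int_0^a\big(|f|^2-b\,\mathrm{Im}(\overline Ff)\big)=a\sum_{k=1}^2|c_k|^2\Big(1-\frac{ab}{2\pi k}\Big).$$
This form is negative definite, and so is the $n$-th form for large $n$. The three linear equations $\eta(a)=0$ have a nonzero solution in $\R^4$. This contradicts (\ref{index}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-rate}]
Fix $x,y\in M$. The function $\mathcal E(z)=d_z(x,y)^2$ is locally Lipschitz on $(0,z_0]$, and it is continuous at $0$ by Lemma \ref{lem-dist}. Let $z>0$ be a point of differentiability, and lift a minimizing $g_z$-geodesic from $x$ to $y$. The lift is minimizing in $G$. We have $\mathcal E(z')\le\int_0^1g_{z'}(u,u)$, with equality at $z'=z$. By Lemma \ref{lem-mom},
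$$|\mathcal E'(z)|=\Big|\int_0^1\Phi'(z)(\mu,\mu)\Big|\le C(1+\mathcal E(z)).$$
Hence $|\ln(1+d_z^2)-\ln(1+d_0^2)|\le Cz$, which gives (\ref{rate}). For compact $M$ it follows that $|d_z-d_0|\le C\sqrt z$, which is the upper Gromov-Hausdorff bound.

For the lower bounds, compare $d_0$ with $\lambda d_z$, where $\lambda>0$ is arbitrary. If $\lambda\ge2$, the discrepancy at a fixed pair of points is bounded below by a positive constant. For compact $M$, so is the difference of the diameters. Assume then that $\lambda\le2$. The ball-box theorem \cite[Chapter 2]{Mo} gives, for small $r>0$ and a fixed $Z\in\fg$ that is not horizontal,
$$d_0(e,\exp rZ)\ge c\sqrt r,\qquad \mathrm{vol}\,B_{d_0}(e,r)\le Cr^4 .$$
Here vol is the volume of $g(0)$, a left Haar measure. On the other hand, $d_z(e,\exp rZ)\le Cr/\sqrt z$. Take $r=\kappa z$, with $\kappa>0$ small and fixed. At this pair of points,
$$d_0^2-\lambda^2d_z^2\ge(c^2\kappa-4C^2\kappa^2)z\ge c'z .$$
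Translating and projecting the pair into $U$ proves the first lower bound.

Finally, let $M$ be compact. A $d_z$-ball of radius $\kappa\sqrt z$ contains the exponential image of the ellipsoid of that radius in $(\fg,g_z)$. Since $\det\Phi(z)\ge cz$, its volume is at least $c\kappa^3z^2$. A maximal $2\kappa\sqrt z$-separated set for $d_z$ therefore has at most $C\kappa^{-3}z^{-2}$ points. The $\lambda d_z$-balls of radius $4\kappa\sqrt z$ about these points cover $M$. If the Gromov-Hausdorff distance were less than $\kappa\sqrt z$, the same number of $d_0$-balls of radius $7\kappa\sqrt z$ would cover $M$. This requires at least $c\kappa^{-4}z^{-2}$ balls. The constants do not depend on $\kappa\le 1$, so we have a contradiction for small $\kappa$.
\end{proof}

\section{The cross curvature flow on Sasakian manifolds}\label{s-sas}
We prove Theorem \ref{th-sas} by the usual method of finding a formal solution and then correcting it. The correction uses DeTurck's device, which Buckland \cite{Bu} adapted to the cross curvature flow for curvature of one sign. Here the curvature has mixed sign and the equation is not parabolic. To leading order, however, the wrong sign occurs only in the Reeb direction, in which invariant tensors do not vary.

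Put $\sigma=-t$, $z=\sigma^{2/7}$ and $g^{-1}=\sigma^{-3/14}\Phi$. Let $E_\Phi$ be the Einstein endomorphism of the metric $\Phi^{-1}$. Equation (\ref{xcf}) becomes
\begin{equation}\label{fuchs}
z\partial_z\Phi=\tfrac34\Phi+7\adj(zE_\Phi)\Phi .
\end{equation}
We look for a solution of the form
\begin{equation}\label{ansatz}
\Phi=H+z\psi\,(\xi+v)\otimes(\xi+v).
\end{equation}
Here $H$ is a cometric with range $\ker\theta$, $\psi$ is a positive function, and $v$ is a horizontal vector field. Determinants and traces of $H$ are taken relative to $Q$.

\begin{lemma}\label{lem-formal}
There is a smooth family {\em (\ref{ansatz})}, invariant under the Reeb flow, that satisfies {\em (\ref{fuchs})} to infinite order at $z=0$ and has $(H,\psi,v)=(Q,\sqrt7/2,0)$ at $z=0$.
\end{lemma}

\begin{proof}
Take a local $H$-orthonormal frame $e_1,e_2$, and put $e_3=\sqrt{z\psi}\,(\xi+v)$. Write $[e_a,e_b]=\sum c_{ab}^ce_c$, and let $i,j\in\{1,2\}$. Treating $z$ as a parameter independent of $H,\psi,v$, we have
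$$c_{12}^3=\frac{\beta}{\sqrt z},\quad \beta^2=\frac{\det H}{\psi},\qquad c_{i3}^3=\tfrac12e_i(\ln\psi)+\theta([e_i,v]).$$
The $c_{12}^j$ do not contain $z$, and the $c_{i3}^j$ are multiples of $\sqrt z$.

Each component of $\Rc$ is a combination of products of two structure functions and of derivatives $e_a(c_{bc}^d)$. So each component of $z\Rc$ is a polynomial in $\sqrt z$, with coefficients depending on the $2$-jet of $(H,\psi,v)$. Changing the sign of $\sqrt z$ amounts to changing that of $e_3$. Hence $\Rc_{ij}$ and $\Rc_{33}$ are even in $\sqrt z$, while $\Rc_{i3}$ is odd. Koszul's formula gives the leading terms:
\begin{gather*}
z\Rc_{ij}=-\tfrac12\beta^2\delta_{ij}+O(z),\qquad z\Rc_{33}=\tfrac12\beta^2+O(z),\\
z\Rc_{13}=\sqrt z\,\big(\beta c_{23}^3-\tfrac12e_2\beta+O(z)\big),\qquad
z\Rc_{23}=\sqrt z\,\big(-\beta c_{13}^3+\tfrac12e_1\beta+O(z)\big).
\end{gather*}
Consequently, the components of $\adj(zE_\Phi)$ are
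$$-\tfrac3{16}\beta^4\delta_{ij}+O(z),\qquad \tfrac1{16}\beta^4+O(z),\qquad \tfrac14\beta^2z\Rc_{i3}+O(z^{3/2})$$
in the positions $ij$, $33$ and $i3$. If $v=v_1e_1+v_2e_2$, then $\theta([e_2,v])=-\beta\sqrt\psi\,v_1$ and $\theta([e_1,v])=\beta\sqrt\psi\,v_2$. With $y=\frac74\beta^4$, equation (\ref{fuchs}) is thus equivalent to
\begin{equation}\label{sys}
\begin{aligned}
z\partial_zH&=\tfrac34(1-y)H+zF_1,\\
z\partial_z\psi&=-\tfrac14(1-y)\psi+zF_2,\\
z\partial_zv&=-yv+\ell+zF_3 .
\end{aligned}
\end{equation}
The $F_i$ are smooth functions of $z$ and of the $2$-jet of $(H,\psi,v)$. The term $\ell$ is linear in $(d\beta,d\psi)$ and does not involve $v$.

We solve (\ref{sys}) in powers of $z$. The values $H_0=Q$, $\psi_0=\sqrt7/2$, $v_0=0$ give $y=1$ and $\ell=0$, so they solve it at order $0$. For $n\ge1$, put $b_n=2\tr H_n-2\psi_n/\psi_0$. The first two equations at order $n$ express
$$nH_n+\tfrac34b_nQ\qquad\text{and}\qquad n\psi_n/\psi_0-\tfrac14b_n$$
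in terms of coefficients of lower order. They determine $(n+\frac72)b_n$, hence $H_n$ and $\psi_n$. The third equation then determines $(n+1)v_n$.

The coefficients are unique, so they are globally defined and invariant under the Reeb flow. Borel's lemma, with cutoff functions depending only on $z$, gives the required family.
\end{proof}

Put $\tau=\ln\sigma$ and $\tilde g=\sigma^{-1/2}g$. In these variables the flow is
\begin{equation}\label{resc}
\partial_\tau\tilde g=-2h(\tilde g)-\tfrac12\tilde g .
\end{equation}
Lemma \ref{lem-formal} gives the approximate solution $\hat g=z^{-1}\Phi^{-1}$. Its error is $O(e^{m\tau})$ for every $m$ as $\tau\to-\infty$, together with all derivatives.

The frame $\sqrt z\,e_a$ is orthonormal for $\hat g$. Its structure functions, and the components of $\partial_\tau\hat g$ and of $z\xi$, are bounded together with all their derivatives along the frame and in $\tau$. In particular, the curvature of $\hat g$ is bounded with all its derivatives. Below, norms and $\nabla$ refer to $\hat g$. Parabolic H\"older norms are computed after pulling back by exponential maps on balls of a fixed small radius. The constants in the interior Schauder estimates are then uniform in $\tau$.

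Let $K^{ab}$ be minus the Einstein tensor, with raised indices. With the convention that $R_{1212}$ is a sectional curvature, $h_{ij}=\frac12K^{ab}R_{iajb}$. This is a quadratic expression in the curvature, whose variation is $K^{ab}\delta R_{iajb}$ up to terms of order zero in the variation of the metric. Hence the linearization of $-2h$ at $\hat g$, in the direction $q$, has principal part
$$K^{ab}\big(\nabla_a\nabla_bq_{ij}+\nabla_i\nabla_jq_{ab}-\nabla_i\nabla_aq_{bj}-\nabla_j\nabla_aq_{bi}\big).$$
Define a vector field $Y$ by $Y_j=K^{ab}(\nabla_aq_{bj}-\frac12\nabla_jq_{ab})$, where $K$ is that of $\hat g$. For $\tilde g=\hat g+q$, consider the modified equation
\begin{equation}\label{mod}
\partial_\tau\tilde g=-2h(\tilde g)-\tfrac12\tilde g+\mathcal L_Y\tilde g+z^2\mathcal L_\xi\mathcal L_\xi q .
\end{equation}

\begin{lemma}\label{lem-exact}
For $\tau_0$ sufficiently negative, {\em (\ref{mod})} has a smooth solution on $M\times(-\infty,\tau_0]$ with $\mathcal L_\xi q=0$. For every $m$, the tensor $q$ and all its derivatives are $O(e^{m\tau})$.
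\end{lemma}

\begin{proof}
Equation (\ref{mod}) has the form
$$\partial_\tau q=\mathcal Pq+\mathcal N(q)+f .$$
Here $f$ is the error of $\hat g$, and $\mathcal N$ is a smooth function of $(q,\nabla q,\nabla^2q)$ that vanishes to second order at $0$, with bounds uniform in $\tau$. The linear operator $\mathcal P$ has coefficients that are bounded with all derivatives. Its principal part is $a^{ab}\nabla_a\nabla_b$, where $a=K+z^2\xi\otimes\xi$.

At $z=0$ we have $\beta^2=\psi^{-1}=2/\sqrt7$. So, in the frame $\sqrt z\,e_a$,
$$K=\tfrac1{2\sqrt7}\,\mathrm{diag}(1,1,-3)+O(\sqrt z),\qquad z^2\xi\otimes\xi=\tfrac1{2\sqrt7}\,\mathrm{diag}(0,0,4)+O(\sqrt z).$$
Thus $\mathcal P$ is uniformly elliptic for $\tau$ sufficiently negative.

Fix $\alpha\in(0,1)$, and set
$$\|q\|_{j,m}=\sup_{\tau\le\tau_0}e^{-m\tau}\|q\|_{C^{j,\alpha}(M\times[\tau-1,\tau])}.$$
There is a constant $\Lambda>0$ such that any solution of $\partial_\tau q=\mathcal Pq+F$ satisfies
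\begin{equation}\label{mp}
(\partial_\tau-a^{ab}\nabla_a\nabla_b)|q|^2\le\Lambda|q|^2+|F|^2 .
\end{equation}
Let $2m\ge\Lambda+1$ and $\|F\|_{0,m}\le1$. By the maximum principle, the solution that vanishes at $\tau=-n$ satisfies $|q|\le e^{m\tau}$. Using the Schauder estimates and letting $n\to\infty$, we obtain a solution $\mathcal SF$ on $(-\infty,\tau_0]$ with
$$\|\mathcal SF\|_{2,m}\le C_m\|F\|_{0,m},$$
where $C_m$ does not depend on $\tau_0$. By (\ref{mp}), it is the only solution that is $O(e^{m\tau})$.

Fix such an $m$. On the unit ball of $\|\cdot\|_{2,m}$,
$$\|\mathcal N(q)-\mathcal N(q')\|_{0,m}\le Ce^{m\tau_0}\|q-q'\|_{2,m},\qquad \|f\|_{0,m}\le Ce^{\tau_0}.$$
For $\tau_0$ sufficiently negative, $q\mapsto\mathcal S(\mathcal N(q)+f)$ is therefore a contraction of this ball. It commutes with the Reeb flow, so its fixed point $q$ is invariant.

Since $\|\mathcal N(q)+f\|_{0,2m}<\infty$, uniqueness gives $\|q\|_{2,2m}<\infty$. Iterating gives every exponential rate. The linearization of the equation at $q$ is a small $C^\alpha$ perturbation of $\partial_\tau-\mathcal P$. So the interior Schauder estimates apply to difference quotients, and give smoothness and uniform bounds on all derivatives. Their decay follows by interpolation.
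\end{proof}

\begin{proof}[Proof of Theorem \ref{th-sas}]
For the solution of Lemma \ref{lem-exact}, the last term of (\ref{mod}) vanishes. Norms taken with respect to $\hat g$ and to a fixed metric differ by at most a power of $\sigma$. So $q$ and $Y$ are $O(\sigma^m)$ in every fixed $C^j$ norm, for all $m$.

There are thus diffeomorphisms $\varphi_\tau$ with $\partial_\tau\varphi_\tau=-Y\circ\varphi_\tau$ that tend to the identity faster than any power of $\sigma$, in every $C^j$ norm. The metrics $\varphi_\tau^*\tilde g$ solve (\ref{resc}). Hence $g=\sigma^{1/2}\varphi_\tau^*\tilde g$ solves (+XCF), and
$$\sigma^{3/14}g^{-1}=\Phi(z)+O(z^m)\quad\text{in }C^j,\text{ for all }j,m .$$
Since $\Phi(0)=Q$ and $\Phi'(0)(\theta,\theta)=\sqrt7/2$, Lemma \ref{lem-dist}(2) gives the convergence of the distances.
\end{proof}

\begin{remark}
The recursion in Lemma \ref{lem-formal} produces a formal solution for every contact sub-Riemannian structure. Invariance under the Reeb flow is needed only to discard the last term of (\ref{mod}). We do not know whether Theorem \ref{th-sas} holds without this hypothesis, and we do not claim uniqueness in that theorem.
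\end{remark}

\begin{thebibliography}{LNNR}

\bibitem[AB]{AB} A. Agrachev and D. Barilari, \emph{Sub-Riemannian structures on 3D Lie groups}, J. Dyn. Control Syst. 18 (2012), 21--44.

\bibitem[ABB]{ABB} A. Agrachev, D. Barilari and U. Boscain, \emph{A comprehensive introduction to sub-Riemannian geometry}, Cambridge University Press, 2020.

\bibitem[ALN]{ALN} G. Antonelli, E. Le Donne and S. Nicolussi Golo, \emph{Lipschitz Carnot-Carath\'eodory structures and their limits}, arXiv:2111.06789.

\bibitem[Be]{Be} A. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[Bu]{Bu} J. Buckland, \emph{Short-time existence of solutions to the cross curvature flow on 3-manifolds}, Proc. Amer. Math. Soc. 134 (2006), 1803--1807.

\bibitem[CGS]{CGS} X. Cao, J. Guckenheimer and L. Saloff-Coste, \emph{The backward behavior of the Ricci and cross-curvature flows on $\mathrm{SL}(2,\R)$}, Comm. Anal. Geom. 17 (2009); arXiv:0906.4157.

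\bibitem[CNS]{CNS} X. Cao, Y. Ni and L. Saloff-Coste, \emph{Cross curvature flow on locally homogenous three-manifolds, I}, Pacific J. Math. 236 (2008), 263--281.

\bibitem[CS]{CS} X. Cao and L. Saloff-Coste, \emph{Cross curvature flow on locally homogeneous three-manifolds (II)}, Asian J. Math. 13 (2009); arXiv:0805.3380.

\bibitem[CH]{CH} B. Chow and R. Hamilton, \emph{The cross curvature flow of 3-manifolds with negative sectional curvature}, Turkish J. Math. 28 (2004), 1--10.

\bibitem[Gl]{Gl} D. Glickenstein, \emph{Riemannian groupoids and solitons for three-dimensional homogeneous Ricci and cross-curvature flows}, Int. Math. Res. Not. (2008); arXiv:0710.1276.

\bibitem[GP]{GP} D. Glickenstein and T. Payne, \emph{Ricci flow on three-dimensional, unimodular metric Lie algebras}, Comm. Anal. Geom. 18 (2010); arXiv:0909.0938.

\bibitem[LNNR]{LNNR} E. Le Donne, L. Nalon, S. Nicolussi Golo and S.-Y. Ryoo, \emph{Asymptotics of Riemannian Lie groups with nilpotency step 2}, arXiv:2503.00560.

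\bibitem[LNS]{LNS} E. Le Donne, S. Nicolussi Golo and A. Sambusetti, \emph{Asymptotic behavior of the Riemannian Heisenberg group and its horoboundary}, Ann. Mat. Pura Appl. 196 (2017).

\bibitem[MP]{MP} W. Meeks and J. P\'erez, \emph{Constant mean curvature surfaces in metric Lie groups}, Contemp. Math. 570 (2012), 25--110.

\bibitem[Mi]{Mi} J. Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. 21 (1976), 293--329.

\bibitem[Mo]{Mo} R. Montgomery, \emph{A tour of subriemannian geometries, their geodesics and applications}, American Mathematical Society, 2002.

\bibitem[Pe]{Pe} D. Perrone, \emph{Homogeneous contact Riemannian three-manifolds}, Illinois J. Math. 42 (1998), 243--256.

\bibitem[Si]{Si} I. M. Singer, \emph{Infinitesimally homogeneous spaces}, Comm. Pure Appl. Math. 13 (1960), 685--697.

\bibitem[We]{We} T. H. Wears, \emph{On algebraic solitons for geometric evolution equations on three-dimensional Lie groups}, arXiv:1510.08043.

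\end{thebibliography}

\end{document}
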